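# An elementary proof of the Painlevé III limit for the Pollaczek–Jacobi Hankel determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chen and Fan found that the Hankel determinant of the weight $x^\alpha(1-x)^\beta e^{-t/x}$ is governed by a Painlevé III′ transcendent when $n\to\infty$ with $2n^2t$ fixed. We give a short proof of their theorem, including the existence of the limits and a rate of convergence. One integration by parts formula gives exact relations between three positive quantities. Positivity gives convergence by a telescoping sum, and the $\sigma$-form of the Painlevé equation becomes the identity $4AB=(A+B)^2-(A-B)^2$.

## 1. The theorem

Let $\alpha,\beta>0$ and $t\ge0$, and put
$$
w(x)=x^\alpha(1-x)^\beta e^{-t/x},\qquad D_n(t)=\det\left(\int_0^1x^{i+j}w(x)\,dx\right)_{i,j=0}^{n-1}.
$$
Let $P_n$ be the monic orthogonal polynomials for $w$, with squared norms $h_n$. With $N=2n+1+\alpha+\beta$, define as in [1, 2]
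$$
H_n(t)=t\frac{d}{dt}\ln D_n(t),\qquad y_n(t)=\frac{\beta}{Nh_n}\int_0^1\frac{P_n(x)^2}{1-x}\,w(x)\,dx .
$$
For $t=s/(2n^2)$, set
$$
g_n(s)=n^2\bigl(y_n(t)-1\bigr),\qquad \mathcal H_n(s)=H_n(t),\qquad \Delta_n(s)=D_n(t)/D_n(0).
$$

**Theorem.** *For all $\alpha,\beta>0$, the functions $g_n,\mathcal H_n,\Delta_n$ converge on $[0,\infty)$ to limits $g,\mathcal H,\Delta$. The errors are $O(s/n)$, uniformly for bounded $s$. On $(0,\infty)$ the functions $g$ and $\mathcal H$ are $C^2$, $g$ is positive, and*
$$
g''=\frac{g'^2}{g}-\frac{g'}{s}+\frac{2g^2}{s^2}+\frac{\alpha}{2s}-\frac1{4g},\tag{1}
$$
$$
(s\mathcal H'')^2+4\mathcal H'^2(s\mathcal H'-\mathcal H)-\left(\alpha\mathcal H'+\tfrac12\right)^2=0,\tag{2}
$$
$$
\mathcal H=s\frac{d}{ds}\ln\Delta=\frac{(sg'-g)^2}{4g^2}+\frac{4\alpha sg-s^2}{16g^2}-g-\frac{\alpha^2}{4}.\tag{3}
$$
*The initial data are $g(0)=\mathcal H(0)=0$ and $g'(0)=-\mathcal H'(0)=1/(2\alpha)$.*

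This is the main theorem of Chen, Chen and Fan [1, Theorem 3], with the existence of the limits and the error bound added to the conclusion.

### Earlier proofs

**Substitution.** The argument in [1] substitutes the scaling into two finite-$n$ Painlevé V equations of Chen and Dai [2]. Those equations come from ladder operators, three compatibility conditions and a long elimination. (The finite-$n$ $\sigma$-form also follows from Forrester and Witte [3].) The argument assumes that the limits exist and commute with differentiation.

**Steepest descent.** Chen, Chen and Fan [4] later proved the determinant asymptotics, with relative error $O(1/n)$, by the Deift–Zhou method. They used the model Riemann–Hilbert problem that Xu, Dai and Zhao [5, 6] introduced for the Laguerre weight. Assiotis, Bothner, Keating, Simm and Wei [7] recently refined this analysis. They treat $\alpha,\beta>-1$ and obtain derivative estimates and full small-$s$ expansions.

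**Probability.** Gunes [8] obtained (2), with the value of $\mathcal H'(0)$ for $\alpha>1$. Assiotis, Gunes, Keating and Wei [9] identified $\Delta$, up to scaling, as the Laplace transform of the sum of inverse points of the Bessel process. For that transform, Assiotis, Bedert, Gunes and Soor [10] had proved (2) by taking the limit of a finite-$n$ Painlevé equation. This route needs both that equation and a separate convergence theorem.

### What is new

The contribution is the proof, which occupies Sections 2–4. It uses no ladder operators, finite-$n$ Painlevé equation, Riemann–Hilbert problem or Bessel asymptotics. The same few identities give the convergence, the rate, the initial data and all three equations. I do not reprove the further asymptotic results of [4, 7].

Besides calculus and linear algebra, the proof uses three textbook facts [11, §§2.2, 3.3]. Here and below, a superscript $+$ means that $\alpha$ is replaced by $\alpha+1$.

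- The zeros of orthogonal polynomials on $(0,1)$ are simple and lie in $(0,1)$.
- $h_n=D_{n+1}/D_n$.
- $(-1)^nP_n(0)=D_n^+/D_n$, by Heine's formula.

Some ingredients are familiar. The division rule (9) and the first equality in (7) are standard; compare [2] and [6, Lemma 2]. Identity (4) is a form of the Toda equation, and the shift $\alpha\mapsto\alpha+1$ is a Bäcklund transformation. To my knowledge, the new steps are the derivation of (8) as a vanishing $2\times2$ determinant and the convergence argument of Section 3.

## 2. Exact identities

In this section a dot denotes $\partial_t$ and a prime denotes $\partial_x$.

**Lemma.** *For each $n\ge1$ there are smooth positive functions $a,b,v$ of $t>0$, with $a<n$, such that*
$$
t\dot H_n-H_n=ab,\tag{4}
$$
$$
t\dot v=(a-b+Ntv)\,v,\tag{5}
$$
$$
H_{n+1}-H_n=-Ntv,\qquad H_n^+-H_n=a,\tag{6}
$$
$$
y_n=1+tv=(\alpha+a+b)\,v,\tag{7}
$$
$$
y_n\dot H_n=-(n-a)(n+\alpha+\beta+b)\,v.\tag{8}
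$$
*As $t\to0$, we have $H_n\to0$ and $v\to1/\alpha$.*

**Proof.** Write $\langle f\rangle=\int_0^1fw\,dx$, $P=P_n$ and $h=h_n$. Let $\mathcal P$ be the space of polynomials of degree less than $n$. We use two auxiliary functions.

- $k\in\mathcal P$ represents evaluation at $0$: $\langle kf\rangle=f(0)$ for all $f\in\mathcal P$.
- $m=1/x-r$, where $r$ is the orthogonal projection of $1/x$ onto $\mathcal P$.

Both $P$ and $m$ are orthogonal to $\mathcal P$. Put
$$
p=P(0),\qquad q=\langle P/x\rangle=\langle Pm\rangle,\qquad \ell=r(0),
$$
$$
K=k(0)=\langle k^2\rangle,\qquad M=\langle m/x\rangle=\langle m^2\rangle .
$$
If $f$ is a polynomial of degree at most $n$, then $(f-f(c))/(x-c)\in\mathcal P$. Hence
$$
\left\langle\frac{fF}{x-c}\right\rangle=f(c)\left\langle\frac{F}{x-c}\right\rangle
\qquad\text{for }F\in\{P,m\},\ c\in\{0,1\}.\tag{9}
$$
In particular $pq=\langle P^2/x\rangle>0$, so the three quantities
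$$
a=\frac{tKq}{p},\qquad b=\frac{tMp}{q},\qquad v=\frac{pq}{Nh}
$$
are positive. Moreover
$$
P/x=qk+pm.\tag{10}
$$
Indeed, $P/x-pm$ lies in $\mathcal P$, and by (9) its inner product with any $f\in\mathcal P$ is $qf(0)$.

*Differentiation in $t$.* We have $\dot w=-w/x$. By Jacobi's formula, $-\partial_t\ln D_n$ is the trace of the map sending $f\in\mathcal P$ to the projection of $f/x$ onto $\mathcal P$. This map sends $1$ to $r$ and $x^j$ to $x^{j-1}$ for $j\ge1$. Its trace is therefore $\ell$, and $H_n=-t\ell$.

For $F\in\{P,m\}$ we have $\dot F\in\mathcal P$. Differentiating $\langle fF\rangle=0$ for fixed $f\in\mathcal P$ gives $\langle f\dot F\rangle=f(0)\langle F/x\rangle$. Thus
$$
\dot P=qk,\qquad \dot m=-\dot r=Mk.
$$
Evaluating $\dot P$ and $\dot r$ at $0$, and differentiating $q=\langle Pm\rangle$ and $h=\langle P^2\rangle$, we get
$$
\dot p=qK,\qquad \dot\ell=-KM,\qquad \dot q=-pM,\qquad \dot h=-pq .
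$$
Equivalently,
$$
t\dot p/p=a,\qquad -t^2\dot\ell=ab,\qquad t\dot q/q=-b,\qquad t\dot h/h=-Ntv.
$$
These give (4) and (5). They also give (6), since $h=D_{n+1}/D_n$ and $|p|=D_n^+/D_n$.

*Integration by parts.* For a Laurent polynomial $f$, the function $xfw$ vanishes at both endpoints. Integrating its derivative gives
$$
[f]:=\beta\left\langle\frac f{1-x}\right\rangle=\langle(xf)'\rangle+(\alpha+\beta)\langle f\rangle+t\langle f/x\rangle .
$$
We apply this to five functions.

| $f$ | $\langle(xf)'\rangle$ | $\langle f\rangle$ | $\langle f/x\rangle$ | $[f]$ |
|---|---|---|---|---|
| $P^2$ | $(2n+1)h$ | $h$ | $pq$ | $Nh(1+tv)$ |
| $P^2/x$ | $0$ | $pq$ | $q^2K+p^2M$ | $pq(\alpha+\beta+a+b)$ |
| $Pk$ | $-np$ | $0$ | $qK$ | $-p(n-a)$ |
| $Pm$ | $nq$ | $q$ | $pM$ | $q(n+\alpha+\beta+b)$ |
| $km$ | $-\ell$ | $0$ | $KM$ | $\dot H_n$ |

For the second column, note that $xP'-nP$, $P'$, $xk'$ and $(xm)'$ all lie in $\mathcal P$. At $0$, the first of these equals $-np$ and the last equals $-\ell$. The fourth column follows from (9) and (10).

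By definition, $[P^2]=Nhy_n$ and $[P^2/x]-[P^2]=\beta pq$. So the first two rows give (7).

By (9) with $c=1$,
$$
\begin{pmatrix}[P^2]&[Pm]\\ [Pk]&[km]\end{pmatrix}
=\begin{pmatrix}P(1)\\ k(1)\end{pmatrix}\begin{pmatrix}[P]&[m]\end{pmatrix}.
$$
The determinant of this matrix vanishes, which is (8).

*The bound $a<n$.* The first column of the same matrix gives
$$
\frac{k(1)}{P(1)}=-\frac{p\,(n-a)}{Nhy_n}.\tag{11}
$$
We have $\langle xfk\rangle=0$ when $\deg f<n-1$. So $k$ is an orthogonal polynomial of degree $n-1$ for the weight $xw$, and it has $n-1$ simple zeros in $(0,1)$. As $k(0)>0$, the sign of $k(1)$ is $(-1)^{n-1}$. Also $P(1)>0$, and $p$ has sign $(-1)^n$. Hence $a<n$.

*The limit $t\to0$.* The numbers $p,q,h,K,\ell$ involve only the moments $\langle x^j\rangle$ with $j\ge-1$. Since $\alpha>0$, they are continuous at $t=0$, where still $pq>0$. By dominated convergence,
$$
tM\le t\langle x^{-2}\rangle=\int_0^1\frac tx\,e^{-t/x}\,x^{\alpha-1}(1-x)^\beta\,dx\longrightarrow0 .
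$$
Thus $H_n,a,b\to0$, and (7) gives $v\to1/\alpha$. ∎

## 3. Convergence

From now on a prime denotes $d/ds$. Let $A_n(s),B_n(s),V_n(s)$ be the values of $a,b,v$ at $t=s/(2n^2)$, with $V_n(0)=1/\alpha$. By (7), $g_n=sV_n/2$.

Fix $S>0$, let $0<s\le S$, and take $n$ so large that $S/(2n^2)\le\alpha/2$. Implied constants depend only on $\alpha,\beta,S$. Identity (7) says that
$$
(\alpha-t)v+av+bv=1 .
$$
All three terms are positive, so $v$, $av$ and $bv$ are bounded. Since $0<a<n$, it follows that
$$
(n-a)(n+\alpha+\beta+b)v=n^2v-n\,av+(n-a)(\alpha+\beta+b)v=n^2v+O(n).
$$
Also $y_n=1+O(n^{-2})$ and $Nt=O(1/n)$. Therefore (8) and (5) become
$$
\mathcal H_n'=-\tfrac12V_n+O(1/n),\tag{12}
$$
$$
sV_n'=(\alpha+2A_n)V_n-1+O(1/n)=O(1).\tag{13}
$$

**Step 1: $\mathcal H_n$ converges.** The effect of increasing $n$ cancels, to leading order, the effect of rescaling $t$. Put $s_*=sn^2/(n+1)^2$, so that $s-s_*=(2n+1)s_*/n^2$. By (6),
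$$
\mathcal H_{n+1}(s)-\mathcal H_n(s_*)=-\frac{s_*}{2n^2}\,N\,V_n(s_*).
$$
By (12) and the mean value theorem, for some $\xi\in(s_*,s)$,
$$
\mathcal H_n(s)-\mathcal H_n(s_*)=-\frac{s_*}{2n^2}\,(2n+1)\bigl(V_n(\xi)+O(1/n)\bigr).
$$
By (13), $V_n(\xi)-V_n(s_*)=O(\ln(s/s_*))=O(1/n)$. Subtracting the two displays gives
$$
\mathcal H_{n+1}(s)-\mathcal H_n(s)=O(s/n^2).
$$
This is summable in $n$. Applying it also to $\alpha+1$, and using (6), we obtain continuous functions $\mathcal H$ and $A$ on $[0,S]$ with
$$
\mathcal H_n=\mathcal H+O(s/n),\qquad A_n=A+O(s/n),\qquad A=\mathcal H^+-\mathcal H.\tag{14}
$$

**Step 2: $V_n$ converges.** Let $j>n$ and $E=V_j-V_n$. Apply the mean value theorem to $\mathcal H_j-\mathcal H_n$ on $[s/2,s]$. By (12) and (14), there is a point $\xi$ in that interval with $E(\xi)=O(1/n)$. By (13) and (14),
$$
sE'=(\alpha+2A)E+O(1/n)\qquad\text{on }(0,S].
$$
In the variable $\ln s$, the interval $[\xi,s]$ has length at most $\ln2$. Gronwall's inequality therefore gives $E(s)=O(1/n)$.

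Hence $V_n=V+O(1/n)$ uniformly on $[0,S]$, where $V$ is continuous, $V\ge0$ and $V(0)=1/\alpha$. By (12) and (13), $\mathcal H_n'$ and $sV_n'$ also converge uniformly. As $S$ is arbitrary,
$$
\mathcal H'=-\tfrac12V,\qquad sV'=(\alpha+2A)V-1\qquad(s>0).\tag{15}
$$

It follows that $g_n=g+O(s/n)$ with $g=sV/2$, and that
$$
\ln\Delta_n(s)=\int_0^s\mathcal H_n(\xi)\frac{d\xi}{\xi}=\int_0^s\mathcal H(\xi)\frac{d\xi}{\xi}+O(s/n).
$$
This proves the convergence statements and the first equality in (3). The initial data follow from $\mathcal H_n(0)=0$ and $V(0)=1/\alpha$.

## 4. The differential equations

At a zero $s>0$ of the nonnegative function $V$ we would have $V'(s)=0$, contradicting (15). So $V>0$. Since $A=\mathcal H^+-\mathcal H$ is $C^1$, (15) shows that $V$, $g$ and $\mathcal H$ are $C^2$ on $(0,\infty)$.

By (7), $B_n$ converges to a function $B\ge0$. Put $W=sV'/V$. Then (7), (15) and (4) give
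$$
A+B=\frac1V-\alpha,\qquad A-B=W,\qquad AB=s\mathcal H'-\mathcal H.
$$
Since $A,B\ge0$, we have $V\le1/\alpha$. The identity $4AB=(A+B)^2-(A-B)^2$ now reads
$$
4(s\mathcal H'-\mathcal H)=\left(\frac1V-\alpha\right)^2-W^2.\tag{16}
$$

**Proof of (2).** Substitute $V=-2\mathcal H'$ and $W=s\mathcal H''/\mathcal H'$ in (16), and multiply by $\mathcal H'^2$.

**Proof of (3).** Substitute $s\mathcal H'=-g$, $1/V=s/(2g)$ and $W=(sg'-g)/g$ in (16).

**Proof of (1).** Apply $s\,d/ds$ to (16). The left side becomes $4s^2\mathcal H''=-2sVW$, so
$$
W\left(sW'-sV-\frac\alpha V+\frac1{V^2}\right)=0.\tag{17}
$$
Suppose that $W$ vanishes on an open interval, so that $V$ equals a constant $c>0$ there. By (15), $A$ is constant on that interval, and so $0=2A'=V-V^+$. Thus $V^+=c$ on the same interval. By induction, the function $V$ with parameter $\alpha+j$ equals $c$ there for every $j\ge0$. This gives $c\le1/(\alpha+j)$ for every $j$, which is impossible.

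So $W\ne0$ on a dense set, and by continuity the second factor in (17) vanishes everywhere. In terms of $g$, this says
$$
s\left(\frac{sg'}{g}\right)'=2g+\frac{\alpha s}{2g}-\frac{s^2}{4g^2}.
$$
Multiplying by $g/s^2$ gives (1). The Theorem is proved. ∎

## 5. Complement: dependence on $\beta$

This section is not needed for the Theorem. It shows that the same identities cover two related statements in [1]. Part (a) is known [4, 9]. Part (b), with $\beta=\tilde\beta n$ and $\tilde\beta>0$, gives the large-$\beta$ limit of [1, Theorem 5].

**Proposition.** *(a) The limits $g,\mathcal H,\Delta$ do not depend on $\beta$.*

*(b) Replace $n^2$ by $\lambda_n=n(n+\beta)$ in the definitions of $t$ and $g_n$. Then the Theorem holds with the same limits, and the error bounds are uniform in $\beta>0$.*

**Proof.** (a) By Heine's formula, $P(1)=D_n|_{\beta+1}/D_n|_\beta$. Using $\dot P=qk$ and (11),
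$$
H_n|_{\beta+1}-H_n|_{\beta}=\frac{tq\,k(1)}{P(1)}=-\frac{tv(n-a)}{y_n}=O(1/n).
$$
So $\mathcal H$ has period $1$ in $\beta$.

The polynomial $xm=1-xr$ is an orthogonal polynomial of degree $n$ for the weight $w/x$, and $\ell$ is the sum of the reciprocals of its zeros. Markov's theorem [11, Theorem 6.12.1] says that such zeros decrease with a parameter if the logarithmic derivative of the weight in that parameter decreases in $x$. Here that derivative is $\ln(1-x)$. Hence $H_n=-t\ell$ decreases with $\beta$.

Being monotone and periodic in $\beta$, the limit $\mathcal H$ is independent of $\beta$. It determines $g=-s\mathcal H'$ and $\Delta$.

(b) Repeat Section 3 with $t=s/(2\lambda_n)$ and $s_*=s\lambda_n/\lambda_{n+1}$. The parameter $\beta$ enters only through the following estimates, whose constants do not depend on $\beta$:
$$
(n-a)(n+\alpha+\beta+b)v=\lambda_nv-(n+\beta)av+(n-a)(\alpha+b)v=\lambda_n\bigl(v+O(1/n)\bigr),
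$$
$$
N=\lambda_{n+1}-\lambda_n+\alpha=O(\lambda_n/n),\qquad t=O(n^{-2}).
$$
Thus (12) and (13) hold uniformly in $\beta$. Step 1 now gives
$$
\mathcal H_{n+1}(s)-\mathcal H_n(s)=\frac{s_*}{2\lambda_n}\Bigl((N-\alpha)\bigl(V_n(\xi)+O(1/n)\bigr)-NV_n(s_*)\Bigr)=O(s/n^2).
$$
By (12) and (14), $A$ is bounded uniformly in $\beta$, so Step 2 is unchanged. For fixed $\beta$ we have $\lambda_n/n^2\to1$, so the limits are those of the Theorem. ∎
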